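\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\La}{\Lambda}
\newcommand{\ph}{\varphi}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\title{Random Tur\'an Problems for Graphs with Bounded Degrees on One Side}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a bipartite graph with parts $S$ and $T$ such that one vertex of $T$ is complete to $S$ and the others have degree at most $r$. We show that if $F$ contains $K_{r,t}$ with $t\ge r^2\ln(2r)$, then for every $p$, with high probability, each $F$-free subgraph of $G_{n,p}$ has $O(p^{1-1/r}n^{2-1/r}+n^{2-1/m_2(F)}\log^2n)$ edges. This is the bound conjectured by McKinley and Spiro, and it removes the balance and regularity hypotheses of Longbrake and Spiro. We also show that the complete vertex cannot be dispensed with, which disproves the McKinley--Spiro conjecture in general. Finally, we prove the conjecture of Longbrake and Spiro on graphs with several complete vertices, and we obtain tight bounds when there are $r$ of them.
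\end{abstract}

\section{Introduction}
For a graph $F$, the \emph{random Tur\'an number} $\ex(G_{n,p},F)$ is the largest size of an $F$-free subgraph of the binomial random graph $G_{n,p}$. At $p=1$ it is the usual Tur\'an number $\ex(n,F)$. We write \emph{a.a.s.}\ for ``with probability tending to $1$ as $n\to\infty$'', and $f\ll g$ for $f/g\to0$. The \emph{$2$-density} of $F$ is
\[m_2(F)=\max_{F'\sub F,\ v(F')\ge3}\frac{e(F')-1}{v(F')-2},\]
and $F$ is \emph{$2$-balanced} if $F'=F$ attains the maximum.

Conlon and Gowers \cite{CG} and Schacht \cite{Sch} settled the problem for non-bipartite $F$. For bipartite $F$, Morris and Saxton \cite{MoSa} treated even cycles and complete bipartite graphs, Jiang and Longbrake \cite{JL} gave a general upper bound, and McKinley and Spiro \cite{McS} treated theta graphs. The last of these papers proposes a general answer.

\begin{conj}[\cite{McS}]\label{conj:MS}
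If $\ex(n,F)=\Theta(n^{2-\alpha})$ with $\alpha\in(0,1)$, then a.a.s.
\[\ex(G_{n,p},F)=\begin{cases}\max\{\Theta(p^{1-\alpha}n^{2-\alpha}),\,n^{2-1/m_2(F)}(\log n)^{\Theta(1)}\}&p\gg n^{-1/m_2(F)},\\(1+o(1))p\binom n2&n^{-2}\ll p\ll n^{-1/m_2(F)}.\end{cases}\]
\end{conj}

Nie and Spiro \cite{NS1} showed that a $2$-balanced graph obeying this formula satisfies Sidorenko's conjecture. That conjecture was recently disproved \cite{OAIS}, but to refute Conjecture~\ref{conj:MS} by this route one would also need the counterexample to have a Tur\'an exponent, and we do not know that it does. Graphs with a vertex complete to one part do satisfy Sidorenko's conjecture \cite{CFS}, and this led Longbrake and Spiro \cite{LS} to the following class.

\begin{defn}
Let $1\le c\le r$. A graph $F$ with bipartition $S\cup T$ is \emph{$(c,r)$-bounded} if there is a set $T^*\sub T$ of $c$ vertices adjacent to all of $S$, and every vertex of $T\sm T^*$ has degree at most $r$. When $c=1$ we write $T^*=\{v^*\}$.
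\end{defn}

Such graphs have $\ex(n,F)=O(n^{2-1/r})$ \cite{AKS,Fur}. The strongest previous results that we know of in the random setting are the following.

\begin{thm}[{\cite[Theorems 2.1 and 2.4]{LS}}]\label{thm:LS}
Let $F$ be $(1,r)$-bounded with $r\ge2$.
\begin{itemize}
\item[(a)] If all degrees in $S$ are at most $\Delta$, where $\Delta\ge2$, then a.a.s.\ $\ex(G_{n,p},F)=O(p^{1-1/r}n^{2-1/r})$ for $p\ge n^{-\frac{r-1}{r\Delta-1}}(\log n)^{O(1)}$.
\item[(b)] Suppose $F$ contains some $K_{r,t}$ with $\ex(n,K_{r,t})=\Theta(n^{2-1/r})$. Then Conjecture~\ref{conj:MS} holds for $F$ provided that every vertex of $T\sm\{v^*\}$ has degree exactly $r$, that $F$ is $2$-balanced, and that $\frac{e(F[\mu\cup N(\mu)])-|N(\mu)|}{|\mu|-1}$ is maximized over $\mu\sub S$, $|\mu|\ge2$, at $\mu=S$.
\end{itemize}
\end{thm}

\section{Main Results}
\subsection{Tight Bounds}
For $r\ge3$, let $\kappa_r$ be the least positive integer $\kappa$ such that
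\begin{equation}\label{eq:kappa}
(r-1)\left((1-1/r)^\kappa+1/\kappa\right)\le1,
\end{equation}
and put $\mu_r=r-\frac{r-1}{\kappa_r+1}$. We have $\kappa_r=4,7,9,12$ for $r=3,4,5,6$, and $\kappa_r\le\lceil r\ln(2r)\rceil$ in general. Put $\mu_2=1$.

\begin{thm}\label{thm:main}
Let $F$ be a graph containing a cycle. Suppose that either
\begin{itemize}
\item[(i)] $F$ is $(1,r)$-bounded and $m=\max\{m_2(F),\mu_r\}$, or
\item[(ii)] $F$ is $(r,r)$-bounded and $m=\max\{m_2(F),r-1\}$.
\end{itemize}
Then for every $p=p(n)\in(0,1]$, a.a.s.
\[\ex(G_{n,p},F)=O\left(p^{1-1/r}n^{2-1/r}+n^{2-1/m}\log^2n\right).\]
\end{thm}

Since $m_2(K_{r,t})=r-\frac{(r-1)^2}{r+t-2}$ for $t\ge2$, a single copy of a large $K_{r,t}$ in $F$ forces $m=m_2(F)$. This gives the following.

\begin{cor}\label{cor:tight}
Let $r,t\ge2$, and suppose $F$ contains $K_{r,t}$ with $\ex(n,K_{r,t})=\Theta(n^{2-1/r})$. Suppose that either $F$ is $(1,r)$-bounded and $t>(r-1)\kappa_r$ (no condition on $t$ if $r=2$), or $F$ is $(r,r)$-bounded and $t>(r-1)(r-2)$. Then with $m=m_2(F)$ and $p_0=n^{-\frac{r-m}{(r-1)m}}\log^4n$, a.a.s.
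\[\ex(G_{n,p},F)=\begin{cases}\Theta(p^{1-1/r}n^{2-1/r})&p\ge p_0,\\ n^{2-1/m}(\log n)^{\pm O(1)}&n^{-1/m}\ll p\le p_0,\\(1+o(1))p\binom n2&n^{-2}\ll p\ll n^{-1/m}.\end{cases}\]
\end{cor}

The estimate $\ex(n,K_{r,t})=\Theta(n^{2-1/r})$ is known for $t>(r-1)!$ \cite{ARS} and for $t\ge9^{r+o(r)}$ \cite{Bukh}. For all of these values of $t$, our condition on $t$ is automatic when $c=r$, and also when $c=1$ and $r\ge6$. In these cases all three side conditions of Theorem~\ref{thm:LS}(b) disappear. For $c=1$ and $r=3,4,5$ we need $t\ge9,22,37$ respectively. For $c=1$ and $r=2$ the result can also be derived from \cite[Theorem 2.5]{LS}.

The gain over \cite{LS} can be arbitrarily large. Take $r\ge3$ and $t>(r-1)\kappa_r$, and start with $K_{r,t}$, where $|S|=r$. Add $j$ vertices to $T$, each joined to the same $r-1$ vertices of $S$ and to its own new neighbor of $v^*$. The most general upper bound of \cite{LS} for large $p$ then needs at least $p\ge n^{-(r-1)/(rj+r-1)}$, and this exponent tends to $0$ as $j$ grows. The $2$-density does not change, so Theorem~\ref{thm:main} gives the exponent $(r-1)/(rt-1)$ for every $j$.

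\subsection{A Counterexample}
Without a complete vertex, Theorem~\ref{thm:main} is false however large $t$ is.

\begin{thm}\label{thm:counter}
For all $t\ge r\ge3$ there are a connected bipartite graph $F\supseteq K_{r,t}$ with all degrees in one part at most $r$, a constant $\delta>0$, and a function $p=p(n)\gg n^{-1/m_2(F)}$ such that a.a.s.
\[\ex(G_{n,p},F)\ge n^{\delta}\max\left\{p^{1-1/r}n^{2-1/r},\ n^{2-1/m_2(F)}\right\}.\]
\end{thm}

For $t>(r-1)!$ this graph has $\ex(n,F)=\Theta(n^{2-1/r})$ by \cite{ARS,Fur}. Hence \emph{Conjecture~\ref{conj:MS} is false}, already for $\alpha=1/3$.

\subsection{Several Complete Vertices}
Let $F$ be $(c,r)$-bounded. For $\nu\sub V(F)$ write $e(\nu)=e(F[\nu])$. Call $\nu$ \emph{anchored} if it meets $T^*$ and $F[\nu]$ has no isolated vertex. For anchored $\nu$ let
\[f(\nu)=|\nu\cap T^*|+c(|\nu\cap S|-1)+\sum_{v\in(\nu\cap T)\sm T^*}\deg_F(v),\]
and define
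\[a(F)=\min_\nu\frac{r(|\nu|-2)+1-f(\nu)}{r(e(\nu)-1)+1-f(\nu)},\qquad b(F)=\min_\nu\frac{|\nu|-2-(e(\nu)-1)/m_2(F)}{f(\nu)-e(\nu)}.\]
Each minimum is over the anchored sets with positive denominator, and an empty minimum is $\infty$.

\begin{thm}\label{thm:cr}
If $F$ is $(c,r)$-bounded and contains a cycle, then a.a.s.
\[\ex(G_{n,p},F)=\begin{cases}O(p^{1-1/r}n^{2-1/r})&p\ge n^{-a(F)}\log^4n,\\ O(n^{2-1/m_2(F)}\log^2n)&p\le n^{\min\{b(F),1/r\}-1/m_2(F)}.\end{cases}\]
\end{thm}

The case $c=1$ is \cite[Theorems 2.5 and 2.6]{LS}. The general case proves \cite[Conjecture 6.1]{LS}, where the two minima also include sets that miss $T^*$ and so can only be smaller. If $c=r$ and some vertex of $T\sm T^*$ has degree $r$, then $a(F)=0$ and the first bound is empty. Theorem~\ref{thm:main}(ii) covers that case.

\medskip
\textbf{Organization.} Section~\ref{sec:prelim} sets up the form of balanced supersaturation that we use, and Section~\ref{sec:super} proves it. The upper bounds are deduced in Section~\ref{sec:turan}, with the container argument in an appendix. Section~\ref{sec:counter} proves Theorem~\ref{thm:counter} and can be read independently. Section~\ref{sec:conc} describes what remains open.

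\section{Preliminaries}\label{sec:prelim}
We ignore roundings that affect only constants. Until Section~\ref{sec:counter}, $F$ is $(c,r)$-bounded and contains a cycle, so $r\ge2$ and some $4$-cycle of $F$ meets $T^*$. We may assume that $F$ has no isolated vertices. Put $h=e(F)$ and $s=|S|$.

In the order $T^*,S,T\sm T^*$, each vertex has at most $r$ earlier neighbors. Any three vertices span at most two edges, so $e(\nu)\le2+r(|\nu|-3)$ whenever $|\nu|\ge3$. Therefore $1<m_2(F)<r$.

\begin{lem}\label{lem:arith}
Let $m_2(F)\le m<r$ and $a=\frac{r-m}{(r-1)m}$. Suppose that $\La=nq^r$ satisfies $1<\La\le n^a$, and define $\kappa$ by $q=\La^{-\kappa}$. Then $\kappa\ge\frac{m-1}{r-m}$ and $\La\le qn^{1/m}$. Moreover, every $\nu\sub V(F)$ with $e(\nu)\ge1$ satisfies
\begin{equation}\label{eq:star}
n^{|\nu|-2}q^{e(\nu)-1}\ge\La^{e(\nu)-1}.
\end{equation}
\end{lem}
\begin{proof}
We have $n=\La^{1+r\kappa}$, so each of the inequalities $\La\le n^a$ and $\La\le qn^{1/m}$ is equivalent to $\kappa\ge\frac{m-1}{r-m}$. Now \eqref{eq:star} follows from $|\nu|-2\ge(e(\nu)-1)/m$.
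\end{proof}

We use balanced supersaturation in the dual form introduced by Campos and Samotij \cite{CS}.

\begin{defn}
A \emph{cover} of a graph $G$ is a family $\cG$ of subsets of $E(G)$, each of size at least $2$, such that every copy of $F$ in $G$ contains a member of $\cG$. It is \emph{$\tau$-cheap} if $\sum_{\sigma\in\cG}(\tau/e(G))^{|\sigma|}\le2\tau$. A pair $(M,\tau)$ is \emph{admissible} if no $n$-vertex graph with at least $M$ edges has a $\tau$-cheap cover.
\end{defn}

\begin{lem}\label{lem:mono}
Admissibility is preserved by increasing $M$ or $\tau$. To show that $(M,\tau)$ is admissible, it suffices to consider graphs with exactly $M$ edges.
\end{lem}
\begin{proof}
The first statement holds because $\tau^{-1}\sum_\sigma(\tau/e(G))^{|\sigma|}$ is non-decreasing in $\tau$. For the second, a uniformly random $M$-edge subgraph of $G$ contains $\sigma$ with probability at most $(M/e(G))^{|\sigma|}$. So if $G$ has a $\tau$-cheap cover, then some $M$-edge subgraph has one too.
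\end{proof}

\section{Balanced Supersaturation}\label{sec:super}
The goal of this section is the following.

\begin{thm}\label{thm:super}
There is a constant $C=C(F,r)$ such that $(4qn^2,\,4Cqn^2/\La)$ is admissible whenever $q\le1$, $nq^r\ge C$, $\La\ge C$, and one of the following holds.
\begin{itemize}
\item[(i)] $F$ and $m$ are as in Theorem~\ref{thm:main}(i), and $\La=nq^r\le n^{\frac{r-m}{(r-1)m}}$.
\item[(ii)] $F$ and $m$ are as in Theorem~\ref{thm:main}(ii), and $\La=nq^r\le n^{\frac{r-m}{(r-1)m}}$.
\item[(iii)] $n^{|\nu|-2}q^{f(\nu)-1}\ge\La^{e(\nu)-1}$ for every anchored $\nu$.
\end{itemize}
\end{thm}

In each case we assume that a cheap cover exists, and we find a copy of $F$ avoiding it by dependent random choice, as in \cite{CFS,LS}. The loss in \cite{LS} occurs when a vertex $v\in\nu\cap T$ has a neighbor $u\notin\nu$. The edge $uv$ then restricts the choice of $v$ without being counted by $e(\nu)$. We recover enough of this loss by showing that the images of the neighbors of $u$ confine the image of $u$ to a small set. Splitting according to whether the host has a very dense spot is in the spirit of Conlon and Lee \cite{CL}, and the shrinking candidate sets are in the spirit of Kleitman and Winston \cite{KW}.

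Throughout, $K$ denotes a constant which may change from line to line but \emph{does not depend on $C$}. We choose $C$ last. Put
\[L=\La/C\ge1,\qquad d_j=nq^j,\qquad d=d_1.\]

\subsection{Cleaning}
Suppose for a contradiction that $G$ has $4qn^2$ edges and a cover $\cG$ with $\sum_{\sigma\in\cG}L^{-|\sigma|}\le2e(G)/L$. We may assume that all members of $\cG$ have size at most $h$. Define
\[\omega(\sigma)=\sum_{\sigma'\in\cG,\ \sigma'\supseteq\sigma}L^{|\sigma|-|\sigma'|}.\]
The sum of $\omega$ over single edges is at most $2he(G)$, so at least half of the edges have $\omega\le4h$. These edges contain a bipartite graph with $qn^2$ edges, and hence one with minimum degree at least $d$. Name its parts $X,Y$ so that $|X|\le|Y|$, and delete edges until every vertex of $Y$ has degree exactly $d$. Call the result $H$, so that $e(H)=|Y|d$.

A set $\sigma\sub E(H)$ is \emph{bad} if $|\sigma|\ge2$ and $\omega(\sigma)\ge1$, and it is \emph{safe} if it has no bad subset. Members of $\cG$ inside $H$ are bad, so \emph{$H$ has no safe copy of $F$}.

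\begin{lem}\label{lem:bad}
A non-empty set $\sigma\sub E(H)$ which is not bad lies in at most $KL^j$ bad sets of size $|\sigma|+j$. In particular, there are at most $Ke(H)L^{j-1}$ bad sets of size $j$.
\end{lem}
\begin{proof}
The sum of $\omega(\sigma'')$ over all $\sigma''\supseteq\sigma$ of size $|\sigma|+j$ is at most $2^hL^j\omega(\sigma)$, and $\omega(\sigma)\le4h$. For the second statement, apply the first to single edges.
\end{proof}

\begin{lem}\label{lem:count}
Let $F'\sub F$ have $j\ge2$ edges and no isolated vertices. Let $\ph:V(F)\to V(H)$ be random, and let $\cE$ be an event on which $\ph$ embeds $F'$. Suppose that for every map $\psi$,
\begin{equation}\label{eq:goal}
\Pr[\ph|_{V(F')}=\psi,\ \cE]\le\frac{K}{e(H)\La^{j-1}}.
\end{equation}
Then the probability that $\cE$ holds and $\ph(E(F'))$ is bad is at most $K/C$.
\end{lem}
\begin{proof}
Each bad set of size $j$ arises from at most $v(F)!$ maps $\psi$. By Lemma~\ref{lem:bad}, the probability is at most $K(L/\La)^{j-1}\le K/C$.
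\end{proof}

\subsection{One Complete Vertex}
Assume hypothesis (i). We first show that $H$ has no very dense spot. Otherwise we could embed $F$ there with its two sides exchanged.

\begin{lem}\label{lem:sparse}
There is a constant $K_1\ge1$, independent of $C$, such that all $U\sub X$ and $V\sub Y$ satisfy
\[e_H(U,V)\le K_1L\left(|U|+|V||U|^{1-1/r}\right).\]
\end{lem}
\begin{proof}
We choose a large constant $K_2$ and then a much larger $K_1$. Suppose that $U,V$ violate the bound. The set $U'$ of vertices of $U$ with at least $K_1L/2$ neighbors in $V$ meets at least half of the edges between $U$ and $V$. By convexity,
\[Z:=\sum_{z\in U'}|N(z)\cap V|^r\ge(K_1L|V|/2)^r.\]
Pick $z\in U'$ with probability $|N(z)\cap V|^r/Z$. Then pick $y_1,\dots,y_{\max\{s,r\}}$ independently and uniformly from $N(z)\cap V$. Exposing the $y_i$ one at a time and using Lemma~\ref{lem:bad}, we see that with probability at least $1-K/K_1$ they are distinct and their star with $z$ is safe.

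For $\by\in V^r$, let $N^*(\by)$ be the set of vertices of $U$ that are joined to all of $\by$ by a safe star. A given $r$-subtuple of the $y_i$, together with $z$, takes any particular value with probability at most $1/Z$. So the probability that $z\in N^*(\by)$ and $|N^*(\by)|<K_2L^r$ for some $r$-subtuple $\by$ is at most $KK_2L^r|V|^r/Z\le KK_2(2/K_1)^r$. We can therefore fix an outcome in which the $y_i$ are distinct, the star is safe, and $|N^*(\by)|\ge K_2L^r$ for every $r$-subtuple.

Map $v^*$ to $z$ and $S$ to $y_1,\dots,y_s$. Embed the remaining vertices $v\in T$ one at a time, each into $N^*(\by)$ for an $r$-subtuple $\by$ containing the image of $N_F(v)$, keeping the embedded edges safe. The star at the image of $v$ is safe, so a new bad set would consist of a non-empty set of old edges and at most $r$ new edges. By Lemma~\ref{lem:bad}, this and injectivity rule out at most $KL^r<K_2L^r$ candidates. We obtain a safe copy of $F$, a contradiction.
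\end{proof}

For each $U\sub X$, label the edges meeting $U$ as follows. Start with $U'=U$ and $V'=Y$. By Lemma~\ref{lem:sparse}, while both sets are non-empty, either some $u\in U'$ has at most $2K_1L$ neighbors in $V'$, or some $y\in V'$ has at most $2K_1L|U|^{1-1/r}$ neighbors in $U'$. Delete such a vertex, and call its remaining edges \emph{$U$-exceptional} in the first case and \emph{$U$-ordinary} in the second. At the end, each $u\in U$ is in at most $2K_1L$ $U$-exceptional edges, and each $y\in Y$ is in at most $2K_1L|U|^{1-1/r}$ $U$-ordinary edges.

For $y_0,\dots,y_k\in Y$, define $U(y_0)=N(y_0)$. Recursively, let $U(y_0,\dots,y_k)$ be the set of vertices of $U:=U(y_0,\dots,y_{k-1})$ joined to $y_k$ by a $U$-ordinary edge.

\begin{lem}\label{lem:shrink}
For all $k\ge0$ we have $|U(y_0,\dots,y_k)|\le K\max\{\La^{k+1},\ d\La^{-(r-2)k}\}$.
\end{lem}
\begin{proof}
The set lies in $N(y_0)$, which settles $r=2$. Let $r\ge3$ and $\theta=1-1/r$. By Lemma~\ref{lem:arith} and $m\ge\mu_r$, we have $q=\La^{-\kappa}$ with $\kappa\ge\kappa_r$. Thus $\kappa$ satisfies \eqref{eq:kappa}, and $d=\La^{1+(r-1)\kappa}$. Induction on $k$ gives
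\[|U(y_0,\dots,y_k)|\le(2K_1L)^{r(1-\theta^k)}d^{\theta^k}\le(2K_1)^r\La^{\beta(k)},\qquad\beta(k):=r+\theta^k(r-1)(\kappa-1).\]
The function $\beta$ is convex and decreasing on $[0,\infty)$, and $\beta(\kappa)\le\kappa+1$ by \eqref{eq:kappa}. For $k\ge\kappa$ this gives $\beta(k)\le k+1$. The linear function $1+(r-1)\kappa-(r-2)k$ equals $\beta(0)$ at $k=0$ and equals $\kappa+1$ at $k=\kappa$. By convexity it is at least $\beta(k)$ for $0\le k\le\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:super}(i)]
Choose $\ph(v^*)\in Y$ uniformly. Choose the vertices $\ph(u)$, $u\in S$, independently and uniformly from $N(\ph(v^*))$. Then, independently for each $v\in T\sm\{v^*\}$, choose $\ph(v)$ uniformly from the common neighborhood of $\ph(N_F(v))$.

All degrees in $Y$ are equal, so given $\ph|_{N_F(v)}$ the vertex $\ph(v^*)$ is also uniform on this common neighborhood. Hence for every $v\in T$, the pair $(\ph(v),\ph|_{N_F(v)})$ is distributed as a uniform vertex of $Y$ together with independent uniform neighbors.

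Let $\ep=1/(4v(F))$, and let $\cE$ be the event that the following hold.
\begin{itemize}
\item[(E1)] For each $v\in T\sm\{v^*\}$, the set $\ph(N_F(v))$ has at least $\ep d_{\deg v}$ common neighbors.
\item[(E2)] The map $\ph$ is injective.
\item[(E3)] We have $\ph(u)\in U(\ph(v_0),\dots,\ph(v_k))$ whenever $v_0,\dots,v_k$ are distinct neighbors of $u\in S$ with $v^*\notin\{v_1,\dots,v_k\}$.
\end{itemize}
For a vertex of degree $j$, (E1) fails with probability at most $|X|^j\ep d_j/(|Y|d^j)\le\ep$. When (E1) holds, every vertex is chosen from at least $\ep\La$ options, so (E1) holds and (E2) fails with probability at most $K/C$.

If (E3) fails, then for some sequence and some $i\ge1$, the vertex $\ph(u)$ lies in the set $U=U(\ph(v_0),\dots,\ph(v_{i-1}))$ and the edge $\ph(u)\ph(v_i)$ is $U$-exceptional. Condition on all values of $\ph$ other than $\ph(v_i)$, and suppose that they satisfy (E1). This event then has probability at most $2K_1L/(\ep\La)\le K/C$. Thus $\Pr[\cE]\ge1/2$.

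By Lemma~\ref{lem:count}, we obtain a safe copy of $F$, and hence a contradiction, once we show that
\begin{equation}\label{eq:goal2}
\Pr[\ph|_\nu=\psi,\ \cE]\le\frac{K}{e(H)\La^{e(\nu)-1}}
\end{equation}
for every non-empty $\nu$ such that $F[\nu]$ has no isolated vertices, and every $\psi$.

Let $v_0=v^*$ if $v^*\in\nu$, and otherwise let $v_0$ be any vertex of $\nu\cap T$. Put $S'=\nu\cap S$, $T'=(\nu\cap T)\sm\{v_0\}$ and $k_u=|N_F(u)\cap T'|$. Expose $\ph$ in the order
\[v_0,\quad N_F(v_0),\quad v^*\ (\text{if }v^*\ne v_0),\quad S\sm N_F(v_0),\quad T'.\]
When $u\in S$ is exposed, its image is uniform on $N(y_u)$, where $y_u=\ph(v_0)$ if $u\in N_F(v_0)$ and $y_u=\ph(v^*)$ otherwise. On the event in \eqref{eq:goal2}, condition (E3) puts $\ph(u)$ in $U(y_u,\psi(v_1),\dots,\psi(v_{k_u}))$, where $v_1,\dots,v_{k_u}$ are the neighbors of $u$ in $T'$. This set is already determined when $u$ is exposed. We use this for $u\notin S'$, and we use $\ph(u)=\psi(u)$ for $u\in S'$. By Lemma~\ref{lem:shrink} and (E1), the left side of \eqref{eq:goal2} is at most $K/(e(H)\Pi)$, where
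\[\Pi=d^{|S'|-1}\prod_{u\in S\sm S'}\min\left\{d\La^{-k_u-1},\ \La^{(r-2)k_u}\right\}\prod_{v\in T'}d_{\deg v}.\]

It remains to show that $\Pi\ge\La^{e(\nu)-1}$. Let $S^+$ consist of $S'$ and those $u\in S\sm S'$ for which the first term attains the minimum. Let $T^+=\{v\in T':N_F(v)\sub S^+\}$. Applying \eqref{eq:star} to $\{v^*\}\cup S^+\cup T^+$ gives
\[d^{|S^+|-1}\prod_{v\in T^+}d_{\deg v}\ge\La^{|S^+|-1+e_F(S^+,T^+)}.\]
Each $v\in T'\sm T^+$ has a neighbor $u\notin S^+$, and so accounts for one factor $\La^{r-2}$ in the term for $u$. It also satisfies
\[\La^{r-2}d_{\deg v}\ge\La^{r-1}\ge\La^{|N_F(v)\cap S^+|}.\]
Multiplying these estimates,
\[\log_\La\Pi\ge|S^+|-1+e_F(S^+,T')-\sum_{u\in S^+\sm S'}(k_u+1)=|S'|-1+e_F(S',T')\ge e(\nu)-1.\qedhere\]
\end{proof}

\subsection{Several Complete Vertices}
For general $c$, choose a uniform edge $zw_1$ of $H$ with $z\in X$. Choose $w_2,\dots,w_c$ independently and uniformly from $N(z)$, and put $\bw=(w_1,\dots,w_c)$. Given $\bw$, let $x_1,x_2,\dots$ be independent samples from the conditional law of $z$. Each pair $(x_i,\bw)$ has the law of $(z,\bw)$, and this law is symmetric in the entries of $\bw$. We let $\ph$ map $T^*$ to $\bw$ and $S$ to $x_1,\dots,x_s$.

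Fix a small constant $\ep>0$. Call $x_i$ \emph{typical} if $\deg(x_i)\ge\ep e(H)/|X|$ and the value taken by $\bw$ has probability at least $\ep|Y|^{-c}$. Each $x_i$ is typical with probability at least $1-2\ep$. From now on $K$ may depend on $\ep$.

\begin{lem}\label{lem:law}
The following hold.
\begin{itemize}
\item[(a)] Given $\bw$, the probability that $x_i$ is typical and takes a prescribed value is at most $K/d_c$.
\item[(b)] For $c',i\ge1$, the probability that $c'$ given entries of $\bw$ and $x_1,\dots,x_i$ take prescribed values, with $x_1,\dots,x_i$ typical, is at most $K/(e(H)d^{c'-1}d_c^{i-1})$.
\item[(c)] Suppose each $\bx\in X^j$ is assigned a set $B_\bx\sub Y$ of size at most $\eta d_j$. The probability that $x_1,\dots,x_j$ are typical and all entries of $\bw$ lie in $B_{(x_1,\dots,x_j)}$ is at most $K\eta^c$.
\end{itemize}
\end{lem}
\begin{proof}
A typical value $(x,\bw)$ has probability $1/(e(H)\deg(x)^{c-1})\le K|X|^{c-1}/e(H)^c$. Its conditional probability given $\bw$ is therefore at most $K|X|^{c-1}/d^c\le K/d_c$, which is (a). For (b), expose $x_1$ and the $c'$ entries first, using $\deg(x_1)\ge\ep d$, and then apply (a). The same two estimates show that a typical value of $(\bw,x_1,\dots,x_j)$ has probability at most
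\[K\frac{|X|^{c-1}}{e(H)^c}\left(\frac{|X|^{c-1}}{d^c}\right)^{j-1}=K|X|^{-j}\left(\frac{|X|^j}{|Y|d^j}\right)^c\le K|X|^{-j}d_j^{-c}.\]
Summing over at most $|X|^j(\eta d_j)^c$ values gives (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:super}(iii)]
We choose $\ep$ small, and then $\eta$ small in terms of $\ep$. For $j\le r$ and a possible value $\bx\in X^j$, let
\[\pi_\bx(y)=\Pr[w_1=y\text{ and }x_1,\dots,x_j\text{ are typical}\mid(x_1,\dots,x_j)=\bx].\]
Let $B_\bx=\{y:\pi_\bx(y)>1/(\eta d_j)\}$, so that $|B_\bx|\le\eta d_j$. Call $\bx$ \emph{rich} if $\pi_\bx(Y\sm B_\bx)\ge1/(2c)$.

Condition on a value $\bx$ that is not rich. By symmetry, with probability at least $1/2$ either some $x_i$ is not typical or all entries of $\bw$ lie in $B_\bx$. By Lemma~\ref{lem:law}(c), the tuple $(x_1,\dots,x_j)$ is therefore rich with probability at least $1-4j\ep-K\eta^c$.

Independently for each $v\in T\sm T^*$ such that $\bx=\ph|_{N_F(v)}$ is rich, choose $\ph(v)\in Y\sm B_\bx$ with probability proportional to $\pi_\bx$. If $\bx$ is not rich, choose $\ph(v)$ arbitrarily. In the rich case,
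\begin{equation}\label{eq:post}
\Pr[\ph(v)=y\mid\bw,x_1,\dots,x_s]\le2c\min\{\pi_\bx(y),\ 1/(\eta d_{\deg v})\}.
\end{equation}
Let $\cE$ be the event that $x_1,\dots,x_s$ are typical, all these tuples are rich, and $\ph$ is injective. By Lemma~\ref{lem:law}(a), \eqref{eq:post} and $d_r\ge C$, collisions contribute at most $K/C$ to the probability of failure. So $\Pr[\cE]\ge1/2$, and it again suffices to prove \eqref{eq:goal2}.

If $\nu$ is anchored, then Lemma~\ref{lem:law}(b) and \eqref{eq:post} give
\begin{equation}\label{eq:anch}
\Pr[\ph|_\nu=\psi,\ \cE]\le\frac{K}{e(H)\,d^{|\nu\cap T^*|-1}d_c^{|\nu\cap S|-1}\prod_{v\in(\nu\cap T)\sm T^*}d_{\deg v}}=\frac{K}{e(H)\,n^{|\nu|-2}q^{f(\nu)-1}},
\end{equation}
and hypothesis (iii) gives \eqref{eq:goal2}.

Otherwise, pick $v_0\in\nu\cap T$ and let $R=N_F(v_0)$. Let $\nu'$ be obtained from $\nu$ by replacing $v_0$ with a vertex of $T^*$. Then $\nu'$ is anchored and $e(\nu')\ge e(\nu)$. By the first bound in \eqref{eq:post} and Lemma~\ref{lem:law}(b), the probability that $\ph|_R$ is rich and $\ph$ agrees with $\psi$ on $\{v_0\}\cup(R\cap\nu)$ is at most $K/(e(H)d_c^{|R\cap\nu|-1})$. Now expose the rest of $S$ and then the rest of $T$, using Lemma~\ref{lem:law}(a) and the second bound in \eqref{eq:post}. This bounds $\Pr[\ph|_\nu=\psi,\ \cE]$ by the right side of \eqref{eq:anch} for $\nu'$, which again gives \eqref{eq:goal2}.
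\end{proof}

When $c=r$ we sort the $r$-tuples by the size of their common neighborhoods. A large common neighborhood leaves room for the vertices of $T\sm T^*$, while a small one nearly determines $\bw$.

\begin{proof}[Proof of Theorem~\ref{thm:super}(ii)]
Here $d_c=\La$. Let $t$ be the number of vertices of degree $r$ in $T\sm T^*$. Applying \eqref{eq:star} to these vertices together with $S\cup T^*$ gives $d^{r-1}\La^{s+t-1}\ge\La^{r(s+t)-1}$. Also $\La\le qn^{1/m}$ and $m\ge r-1$. Hence
\begin{equation}\label{eq:dbig}
d\ge\La^{s+t},\qquad d_i\ge\La^i\quad\text{for }i<r.
\end{equation}

For a tuple $\bx$ from $X$, let $N^*(\bx)$ be the set of vertices of $Y$ joined to all of $\bx$ by a safe star. For a small constant $\eta<1$, define the \emph{level} of an $r$-tuple to be the largest $j\in\{1,\dots,r\}$ with $|N^*(\bx)|\ge\eta\La^j$, or $1$ if there is no such $j$. Apply Ramsey's theorem to a long initial segment of the exchangeable sequence $x_1,x_2,\dots$. We obtain a level $j$ such that, with probability at least some $\delta_0=\delta_0(F,r)>0$, all $r$-subtuples of $x_1,\dots,x_s$ have level $j$.

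Let $\cE_0$ be the event that this happens and that
\begin{itemize}
\item $x_1,\dots,x_s$ are typical, and $\ph$ maps $F[S\cup T^*]$ injectively to a safe subgraph;
\item $|N^*(\ph|_{N_F(v)})|\ge\eta d_{\deg v}$ for all $v\in T\sm T^*$.
\end{itemize}
For $1\le s'\le s$ and $c'\ge1$, \eqref{eq:dbig} gives $d^{c'-1}\La^{s'-1}\ge\La^{c's'-1}$. So by Lemmas~\ref{lem:count} and \ref{lem:law}, the first condition fails with probability at most $2s\ep+K/C$. When it holds, every entry of $\bw$ lies in $N^*(\ph|_R)$ for every $R\sub S$. By Lemma~\ref{lem:law}(c), the second condition then adds at most $K\eta^r$ to the probability of failure. Choosing $\ep$, $\eta$ and $C$ in this order, we get $\Pr[\cE_0]\ge\delta_0/2$.

On $\cE_0$, choose each $\ph(v)$, $v\in T\sm T^*$, independently and uniformly from $N^*(\ph|_{N_F(v)})$. Let $\cE$ be the event that $\cE_0$ holds and $\ph$ is injective, so $\Pr[\cE]\ge\delta_0/4$. To reach a contradiction, it suffices to show the following for each $F'\sub F$ without isolated vertices: the probability that $\cE$ holds and $\ph(E(F'))$ is a minimal bad set is at most $K/C$.

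Put $S'=V(F')\cap S$ and $T'=(V(F')\cap T)\sm T^*$. Let $s'=|S'|$, $t'=|T'|$ and $c'=|V(F')\cap T^*|$. We may assume that $t'\ge1$, since $\ph(F[S\cup T^*])$ is safe.

\textbf{Case 1:} some $v\in T'$ has $\deg_F(v)<r$ or $\deg_{F'}(v)\le j$. Let $i=\deg_{F'}(v)$. Then $\ph(v)$ is chosen from at least $\eta\La^i$ options. The star at $\ph(v)$ is safe, so in a minimal bad set the edges not at $\ph(v)$ form a non-empty set which is not bad. Condition on all other values of $\ph$. Lemma~\ref{lem:bad} bounds the probability by $KL^i/(\eta\La^i)\le K/C$.

In the remaining cases $j<r\le s$, $t'\le t$, and every $v\in T'$ has more than $j$ neighbors in $S'$. On $\cE$, every $r$-set $R\sub S$ has $|N^*(\ph|_R)|\le\La^{j+1}$. We verify \eqref{eq:goal}.

\textbf{Case 2:} $c'\ge1$. Let $i=\min\{r,s'\}\ge j+1$, and take an $r$-set $R\sub S$ with $|R\cap S'|=i$. Given $\psi$, there are at most $d^{r-i}$ possibilities for $\ph$ on $R\sm S'$, since these images are neighbors of a known vertex of $Y$. There are then at most $\La^{i(r-c')}$ possibilities for the rest of $\bw$. Apply Lemma~\ref{lem:law}(b) to $T^*$ and $S'\cup R$, and note that each vertex of $T'$ has at least $\eta\La$ options. This gives
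\[\Pr[\ph|_{V(F')}=\psi,\ \cE]\le\frac{K\La^{i(r-c')}}{e(H)\,d^{i-1}\La^{s'+r-i-1+t'}}.\]
Since $e(F')\le c's'+it'$, inequality \eqref{eq:goal} follows if
\[d^{i-1}\ge\La^{(c'-1)(s'-i)+(i-1)(r+t')}.\]
The exponent on the right is at most $(i-1)(s+t)$, both when $i=s'$ and when $i=r$. So \eqref{eq:dbig} applies.

\textbf{Case 3:} $c'=0$. Choose $v_0\in T'$ maximizing $i=|N_F(v_0)\cap S'|$, and let $R=N_F(v_0)$. Then $i\ge j+1$ and $e(F')\le it'$. There are at most $d^{r-i}$ possibilities for $\ph$ on $R\sm S'$. For each of them, put $N^*=N^*(\ph|_R)$. There are at most $|N^*|^r$ possibilities for $\bw$, and $\ph(v_0)=\psi(v_0)$ has conditional probability at most $1/|N^*|$. Since $|N^*|\le\La^i$,
\[\Pr[\ph|_{V(F')}=\psi,\ \cE]\le\frac{K\La^{i(r-1)}}{e(H)\,d^{i-1}\La^{s'+r-i-2+t'}}.\]
Now \eqref{eq:goal} follows from $d^{i-1}\ge\La^{(i-1)(r+t')}$, which holds by \eqref{eq:dbig}.
\end{proof}

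\section{Random Tur\'an Results}\label{sec:turan}
\subsection{Using Balanced Supersaturation}
The next statement follows the method of Morris and Saxton \cite{MoSa}. It is proved in the appendix.

\begin{prop}\label{prop:cont}
Let $M,\tau_*\ge1$ and $0<p\le1$, and put $\tau(y)=\max\{pM(M/y)^{r-1},\tau_*\}$. If $(y,\tau(y))$ is admissible for all $y\ge M$, then a.a.s.\ $\ex(G_{n,p},F)=O(pM+\tau_*\log^2n)$.
\end{prop}

\begin{cor}\label{cor:cont}
Let $0<a<1$, and suppose that $(4qn^2,4Cq^{1-r}n)$ is admissible whenever $C\le nq^r\le n^a$. Then for all $p$, a.a.s.
\[\ex(G_{n,p},F)=O\left(p^{1-1/r}n^{2-1/r}+n^{1+(1-a)(1-1/r)}\log^2n\right).\]
\end{cor}
\begin{proof}
Define $q_0$ and $q_*$ by $nq_0^r=C/p$ and $nq_*^r=n^a$. Put $M=4q_0n^2$ and $\tau_*=4Cq_*^{1-r}n$. For $y=4qn^2\ge M$ we have $pM(M/y)^{r-1}=4Cq^{1-r}n$. So $(y,\tau(y))$ is admissible, by hypothesis if $q\le q_*$, and by Lemma~\ref{lem:mono} if $q>q_*$. Now apply Proposition~\ref{prop:cont}.
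\end{proof}

\subsection{Proofs of the Upper Bounds}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:super}(i) and (ii), Corollary~\ref{cor:cont} applies with $a=\frac{r-m}{(r-1)m}$. For this value, $(1-a)(1-1/r)=1-1/m$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
The conditions on $t$ give $m_2(F)\ge\mu_r$ and $m_2(F)\ge r-1$ respectively. So Theorem~\ref{thm:main} gives the upper bounds in the first two ranges. The remaining bounds are known. By \cite[Proposition 2.5]{NS2}, a graph $F$ of maximum degree at least $2$ a.a.s.\ has $\ex(G_{n,p},F)=(1+o(1))p\binom n2$ for $n^{-2}\ll p\ll n^{-1/m_2(F)}$, and $\ex(G_{n,p},F)\ge n^{2-1/m_2(F)}/\log n$ for $p\gg n^{-1/m_2(F)}$. By \cite{MoSa,Spiro}, if $\ex(n,K_{r,t})=\Theta(n^{2-1/r})$ and $p\gg(\log n)/n$, then a.a.s.\ $\ex(G_{n,p},K_{r,t})=\Omega(p^{1-1/r}n^{2-1/r})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cr}]
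It is immediate from the definition that anchored sets satisfy
\[e(\nu)\le f(\nu)\le r(|\nu|-2)+1.\]
A $4$-cycle meeting $T^*$ shows that $a(F)<1$. For the first bound we may assume $a(F)>0$, since otherwise the range is empty. If $\La=nq^r=n^\ell$, the inequality in Theorem~\ref{thm:super}(iii) reads
\[r(|\nu|-2)+1-f(\nu)\ge\ell\big(r(e(\nu)-1)+1-f(\nu)\big).\]
This holds for $0\le\ell\le a(F)$, so Corollary~\ref{cor:cont} applies with $a=a(F)$. Its first term dominates when $p\ge n^{-a(F)}\log^4n$.

For the second bound, take $q=\max\{n^{-b(F)},(C/n)^{1/r}\}$ and $\La=qn^{1/m_2(F)}$. The inequality in Theorem~\ref{thm:super}(iii) now reads
\[q^{f(\nu)-e(\nu)}n^{|\nu|-2-(e(\nu)-1)/m_2(F)}\ge1.\]
It holds by the definition of $m_2(F)$ if $f(\nu)=e(\nu)$, and by the definition of $b(F)$ otherwise. Apply Lemma~\ref{lem:mono} and Proposition~\ref{prop:cont} with $M=4qn^2$ and $\tau_*=4Cn^{2-1/m_2(F)}$. In the stated range, $pM=O(n^{2-1/m_2(F)})$.
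\end{proof}

\section{The Counterexample}\label{sec:counter}
We borrow the strategy of OpenAI's counterexample to Erd\H{o}s's degeneracy conjecture \cite{OAID}. The forbidden graph is layered, the host is a high-dimensional geometric graph, and every embedding is shown to lose entropy in some layer. That argument takes place in the Hamming cube. We work on the sphere, where Gram determinants play the role of entropy, and we use a gadget which keeps the degrees on one side bounded. Notation from the earlier sections is released.

\subsection{The Graph}
Fix $t\ge r\ge3$. Choose $k\ge r-1$ such that $m:=kr/(k+1)\ge m_2(K_{r,t})$, and put $g=k(r-1)$. Given an ordered $g$-tuple of \emph{roots}, split it into $k$ consecutive \emph{groups} of size $r-1$. A \emph{gadget} on this tuple consists of new vertices $u,v_1,\dots,v_k$, where $v_i$ is joined to $u$ and to the $i$th group. For a large integer $N$, let $J$ consist of $g$ roots and $N$ gadgets on them.

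Let $S_0$ be a set of $g$ vertices. For $i=1,2,3$, attach $N$ gadgets of \emph{level} $i$ to each ordered $g$-tuple of distinct vertices of $S_{i-1}$, and let $S_i$ be the set of their vertices $u$. Call the result $F_0$. Form $F$ from $F_0$ and a disjoint $K_{r,t}$ by identifying a vertex of $S_0$ with a vertex in the part of size $r$. Then $F$ is connected and bipartite, and all degrees in one part equal $r$.

\begin{lem}\label{lem:m2}
We have $m_2(F)\le m$.
\end{lem}
\begin{proof}
Since $m>1$, gluing two graphs at a vertex preserves the bound $m_2\le m$. For the same reason it suffices to show that $mv(F')-e(F')\ge2m-1$ for subgraphs $F'\sub F_0$ of minimum degree at least $2$.

Assign each edge to the gadget of its endpoint $v_i$. A gadget with $j$ vertices in $F'$ contributes at most $(r-1)j\le mj$ edges if its vertex $u$ is absent, and at most $r(j-1)\le mj$ edges otherwise. Consider a gadget of least level that contributes an edge. Each of its roots in $F'$ lies in $S_0$ or in a gadget contributing no edges, and so adds $m$ to $mv(F')-e(F')$. If there are two such roots, we are done. Otherwise there is exactly one, and the gadget contributes exactly two vertices and two edges. Then $mv(F')-e(F')\ge m+(2m-2)\ge2m-1$.
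\end{proof}

\subsection{Embeddings in the Sphere}
\begin{lem}\label{lem:gram}
There is $\xi=\xi(r,k)\in(0,1)$ such that the following holds for all $N\ge\max\{\xi^{-2},g\}$. Assign unit vectors to the vertices of $F_0$ so that adjacent vertices have inner product at least $\sqrt\xi$. Then $F_0$ contains a copy of $J$ whose vectors have Gram determinant less than
\[\Delta:=(1-\xi)^{(kr+\xi^2)N}.\]
\end{lem}
\begin{proof}
Here $K$ denotes constants depending only on $r$ and $k$, and $\xi$ is small. We identify vertices with their vectors. Suppose that every copy of $J$ has Gram determinant at least $\Delta$.

For $0\le\gamma\le1$, call a tuple of roots \emph{$\gamma$-spread} if two averages are at most $\gamma$: the average inner product over all pairs of distinct roots, and the average over pairs of distinct roots in a common group. We show that the gadgets on a spread tuple produce a tuple that is much more spread, and that a sufficiently spread tuple cannot exist.

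Consider the copy of $J$ on a $\gamma$-spread tuple. List the roots first and then the gadgets, each beginning with its vertex $u$. The Gram determinant is the product of the squared distances from each vector to the span of the earlier ones. Let $u_j$ be the vertex $u$ of the $j$th gadget, and let $\pi_j$ be the length of its projection onto the earlier span. The logarithm of its factor is at most $-\pi_j^2$.

Let $z_i$ be the sum of the $r$ neighbors of the vertex $v_i$ in this gadget. Since $\langle v_i,z_i\rangle\ge r\sqrt\xi$, the factor of $v_i$ is at most $1-r^2\xi/|z_i|^2$. Its logarithm is therefore at most
\[-\frac{r^2\xi}{|z_i|^2}-\frac{r^4\xi^2}{2|z_i|^4}\le-r\xi-\frac{r^2\xi^2}2+\xi(1+r\xi)(|z_i|^2-r),\]
where we bounded a concave function of $|z_i|^2$ by its tangent at $r$. The sum of all the roots has squared length at most $g(1+g\gamma)$ and lies in the earlier span. Hence
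\[\sum_{i=1}^k(|z_i|^2-r)\le g(r-2)\gamma+2\pi_j\sqrt{g(1+g\gamma)}.\]
On the other hand, $N^{-1}\log\Delta\ge-kr\xi-kr\xi^2/2-K\xi^3$. Put $\pi^2=N^{-1}\sum_j\pi_j^2$, so that $N^{-1}\sum_j\pi_j\le\pi$. Averaging over the gadgets and using $kr^2-kr=gr$, we get
\begin{equation}\label{eq:key}
\pi^2+\frac{gr}2\xi^2\le\xi(1+r\xi)\left(g(r-2)\gamma+2\pi\sqrt{g(1+g\gamma)}\right)+K\xi^3.
\end{equation}
In particular, the AM--GM inequality gives $\pi^2\le K(\xi\gamma+\xi^2)$.

Let $R=\max_j|u_1+\dots+u_j|$. Since $\langle u_j,u_1+\dots+u_{j-1}\rangle\le\pi_jR$, we have $R^2\le N+2N\pi R$, and so $R\le\sqrt N+2N\pi$. Thus the average inner product between distinct $u_j$ is at most
\[\frac{R^2}{N(N-1)}\le K(1/N+\pi^2)\le K(\xi\gamma+\xi^2).\]
By averaging, some $g$ of the $u_j$ also have average inner product at most $K(\xi\gamma+\xi^2)$. Averaging again, some ordering of these $g$ vertices is $K(\xi\gamma+\xi^2)$-spread.

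Every tuple in $S_0$ is $1$-spread. Therefore $S_1$ contains a $K\xi$-spread tuple, and $S_2$ contains a $K\xi^2$-spread tuple. Apply \eqref{eq:key} to the latter, together with the inequality
\[2\pi\xi(1+r\xi)\sqrt{g(1+g\gamma)}\le\pi^2+g\xi^2(1+r\xi)^2(1+g\gamma).\]
This gives $gr\xi^2/2\le g\xi^2+K\xi^3$, which is false for small $\xi$ because $r\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Take $\xi$ from Lemma~\ref{lem:gram}, and put
\[\lambda=\frac{1-1/m}{2(r-1)},\qquad\delta=\frac{\lambda\xi^2}{4kr},\qquad p=n^{-1/m+\lambda+2\delta}.\]
Fix $N>2g/(\lambda\xi^2)$, which is large enough for Lemma~\ref{lem:gram}. Since $2\delta\le\lambda$, we have $p\le1$ and $(pn)^{1-1/r}\le n^{1-1/m}$. By Lemma~\ref{lem:m2}, the maximum in the theorem is at most $n^{2-1/m}$, and $p\gg n^{-1/m_2(F)}$.

Choose an integer $D=\Theta(\log n)$ with $(1-\xi)^{D/2}=\Theta(n^{-\lambda})$. Independently of $G_{n,p}$, assign independent uniform unit vectors in $\mathbb R^D$ to the $n$ vertices. Let $\Gamma$ consist of the edges of $G_{n,p}$ whose ends have inner product at least $\sqrt\xi$.

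The inner product of two such vectors has density $D^{O(1)}(1-x^2)^{(D-3)/2}$, where the normalizing factor is of order $\sqrt D$. So each pair is an edge of $\Gamma$ with probability $pn^{-\lambda+o(1)}$. These events are pairwise independent by rotational invariance. By Chebyshev's inequality, a.a.s.
\[e(\Gamma)=n^{2-1/m+2\delta+o(1)}\ge n^{2-1/m+\delta}.\]

It remains to show that $\Gamma$ is a.a.s.\ $F_0$-free. Let $b=v(J)=g+(k+1)N$. The Gram determinant of $b$ independent uniform unit vectors is a product of independent variables $Z_1,\dots,Z_{b-1}$, where $Z_i$ has the Beta distribution with parameters $(D-i)/2$ and $i/2$. Writing $\mathrm B$ for the Beta function,
\[\mathbb E\left[Z_i^{-(D-b)/2}\right]=\frac{\mathrm B((b-i)/2,\,i/2)}{\mathrm B((D-i)/2,\,i/2)}\le D^{O(1)}.\]
By Markov's inequality, the determinant is less than $\Delta$ with probability at most
\[D^{O(1)}\Delta^{(D-b)/2}=n^{-\lambda(kr+\xi^2)N+o(1)}.\]
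Since $e(J)=krN=m(k+1)N$, the expected number of copies of $J$ in $G_{n,p}$ with determinant less than $\Delta$ is at most
\[n^{g+(k+1)N}p^{krN}n^{-\lambda(kr+\xi^2)N+o(1)}=n^{g-\lambda\xi^2N/2+o(1)}=o(1).\]
So a.a.s.\ there is no such copy, and then Lemma~\ref{lem:gram} shows that $\Gamma$ is $F_0$-free.
\end{proof}

\section{Concluding Remarks}\label{sec:conc}
Theorems~\ref{thm:main} and \ref{thm:counter} show that, among graphs which contain a large $K_{r,t}$ and have degrees at most $r$ on one side, Conjecture~\ref{conj:MS} can fail, but always holds once a complete vertex is added to that side. The natural statement that we have neither proved nor disproved is that Theorem~\ref{thm:main} holds with $m=m_2(F)$ for \emph{every} $(c,r)$-bounded graph containing a cycle. Two kinds of cases are missing.

The first is $c=1$ with $m_2(F)<\mu_r$, or $c=r$ with $m_2(F)<r-1$. For $c=1$, the smallest interesting instance is a $(1,3)$-bounded graph with $2$-density $2$ that contains $K_{3,3}$. Here the hypothesis $m\ge\mu_r$ enters only through Lemma~\ref{lem:shrink}, where the candidate sets shrink more slowly than they would in a random host.

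The second is $1<c<r$, where we have only Theorem~\ref{thm:cr}. The obstacle is Lemma~\ref{lem:sparse}. Its proof gives each vertex of $S$ about $L$ options, whereas a vertex with $c$ earlier neighbors needs about $L^c$.

\appendix
\section{Appendix: Using Containers}
We use the following version of the container lemma of \cite{BMS,ST}.

\begin{thm}[{\cite[Theorem A]{CS}}]\label{thm:CS}
Let $\mathcal H$ be an $h$-uniform hypergraph on a finite set $V$, and let $0<\theta\le1/(8h^2)$. To each independent set $I$ one can assign a fingerprint $P\sub I$ with $|P|\le8h^2\theta|V|$, and a container $Q\supseteq I$ with $Q\sub V$ depending only on $P$, so that the following holds. There is a family $\cG$ of subsets of $Q$, each of size at least $2$, such that every edge of $\mathcal H[Q]$ contains a member of $\cG$, and $\sum_{\sigma\in\cG}\theta^{|\sigma|}\le\theta|Q|$.
\end{thm}

\begin{proof}[Proof of Proposition~\ref{prop:cont}]
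Put $M_1=16h^2\max\{M,\tau_*\}$ and $W=pM+\tau_*\log^2n$. Let $G$ be an $n$-vertex graph with $y\ge M_1$ edges, and let $\tau=\tau(y/2)$. Apply Theorem~\ref{thm:CS} to the hypergraph of copies of $F$ in $G$, with $\theta=2\tau/y\le1/(8h^2)$. The fingerprints have size at most $\ell:=16h^2\tau$. Every container has fewer than $y/2$ edges, since otherwise it would have a $\tau$-cheap cover, contrary to the admissibility of $(y/2,\tau)$.

Let $j\ge0$ satisfy $2^jM\le y/2<2^{j+1}M$, and call $j$ the \emph{index} of $G$. Then $\ell=O(2^{-j}pM+\tau_*)$ and $py/\ell\le2^{O(j+1)}$. With $\lambda=1+py/\ell$, we obtain
\begin{equation}\label{eq:finger}
\sum_{P\sub E(G),\ |P|\le\ell}p^{|P|}\le\lambda^\ell e^{py/\lambda}\le(e\lambda)^\ell\le\exp\left(O\big((j+1)(2^{-j}pM+\tau_*)\big)\right).
\end{equation}

Given an $F$-free graph $I$ on the $n$ vertices, start with $G_0=K_n$. While $e(G_i)\ge M_1$, let $P_i$ and $Q_i$ be the fingerprint and container of $I\cap G_i$, and put $G_{i+1}=Q_i\sm P_i$. This produces disjoint sets $P_0,P_1,\ldots\sub I$. They determine a final graph $G^*$ which is disjoint from them, has fewer than $M_1$ edges, and contains the rest of $I$.

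The indices of the graphs $G_i$ strictly decrease and are $O(\log n)$. Hence $\sum_i|P_i|=O(W)$. Multiplying \eqref{eq:finger} over the indices shows that the sum of $p^{\sum_i|P_i|}$ over all possible fingerprint sequences is $e^{O(W)}$.

For a fixed sequence, the probability that $G_{n,p}$ contains every $P_i$ and at least $K'W$ edges of $G^*$ is at most $p^{\sum_i|P_i|}e^{2pM_1-K'W}$. We have $pM_1=O(W)$ and $W\to\infty$. So for a large enough constant $K'$, a union bound shows that a.a.s.\ every $F$-free subgraph of $G_{n,p}$ has $O(W)$ edges.
\end{proof}

\end{document}
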